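\documentclass[11pt,leqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Max}{\operatorname{Max}}

\begin{document}

\title[A rotation model of the cocountable real line]
{An irrational rotation yields a bounded complete\\ dcpo model of the cocountable real line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, explicit proof of the theorem of Zhao, Shen and Xi that the real line with the cocountable topology is the maximal point space of a bounded complete dcpo. An irrational rotation of the circle replaces the almost disjoint families of the original proof.
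\end{abstract}

\maketitle

\section{Introduction}

A recurring question in domain theory is which spaces arise as the maximal points of an ordered structure of a prescribed kind. When a space $X$ is homeomorphic to the set $\Max(P)$ of maximal elements of a dcpo $P$, carrying the relative Scott topology, one calls $P$ a \emph{dcpo model} of $X$.

Zhao and Xi showed that the $T_1$ axiom is enough for such a model to exist \cite{ZX-T1}. It is not enough if the model must be bounded complete. They found bounded complete dcpo models for all Hausdorff $k$-spaces, ruled them out for the cofinite topology on the natural numbers, and asked about $\R_{\mathrm{cc}}$, the real line with the cocountable topology \cite{ZX-bc}. Shen, Xi and Zhao later obtained such a model for the join of the Euclidean and cocountable topologies \cite{SXZ}. The question about $\R_{\mathrm{cc}}$ was then answered by Zhao, Shen and Xi \cite{ZSX}, and we give a simpler proof of their result.

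\begin{theorem}[Main theorem]\label{thm:main}
There is a bounded complete dcpo whose maximal point space is homeomorphic to $\R_{\mathrm{cc}}$.
\end{theorem}

The proof in \cite{ZSX} needs an auxiliary compact topology in which every uncountable set contains sequences converging to every point. To build it, the authors take Komj\'ath's almost disjoint family refining the uncountable subsets of $\R$ \cite{Komjath}, split each member into continuum many branches, and establish compactness by a recursive argument together with Alexander's subbase theorem.

We need none of these steps. We work on the circle, fix an irrational angle $\theta$, and declare a set $K$ closed if it contains $x+\theta$ for every accumulation point $x$ of $K$. Compactness is inherited from the circle. The condensation points of a closed set turn out to be invariant under the rotation, which forces an uncountable closed set to be the whole circle.

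The passage from closed sets to a dcpo, by attaching families of countable sets as labels, is taken from \cite{SXZ,ZSX}. So are the open sets of Lemma~\ref{lem:labels} and the two successive directed suprema in the proof of Theorem~\ref{thm:topology}. The new part is the use of the rotation. All of the arguments are given in full, and they rely only on elementary properties of the circle.

\section{Preliminaries}

Finite sets count as countable. The \emph{cocountable topology} on a set $M$ has as its closed sets $M$ and the countable subsets of $M$; the resulting space is written $M_{\mathrm{cc}}$.

A \emph{dcpo} is a poset in which all directed sets have suprema, directed sets being nonempty by convention. It is \emph{bounded complete} if all subsets with an upper bound have suprema. The closed sets of the \emph{Scott topology} are the lower sets that contain the suprema of their directed subsets; see \cite{Gierz}. A nonempty family of sets is \emph{filtered} if it is directed under reverse inclusion.

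Let $\T=\R/\mathbb Z$ be the circle, and let $\theta\in\T$ be the class of $\sqrt2$. Topological terms applied to $\T$ refer to its usual compact metric topology unless we say otherwise. For $B\subseteq\T$ put
\begin{align*}
B'&=\{x\in\T:\text{$B\cap U$ is infinite for every neighbourhood $U$ of $x$}\},\\
B^*&=\{x\in\T:\text{$B\cap U$ is uncountable for every neighbourhood $U$ of $x$}\}.
\end{align*}
These are the sets of \emph{accumulation points} and of \emph{condensation points} of $B$. Both are closed, and both increase with $B$. By compactness, $B'\neq\varnothing$ when $B$ is infinite.

We use the classical fact that $\{n\theta:n\geq0\}$ is dense in $\T$. Indeed, the points $n\theta$ are distinct, so for each $\varepsilon>0$ there are $m<n$ with $m\theta$ and $n\theta$ less than $\varepsilon$ apart. The positive multiples of $(n-m)\theta$ then go around the circle in equal nonzero steps shorter than $\varepsilon$.

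\section{A rotation lemma for condensation points}

\begin{lemma}\label{lem:rotation}
If $B\subseteq\T$ is uncountable and $B^*+\theta\subseteq B$, then $B=\T$.
\end{lemma}

\begin{proof}
The set $N=B\setminus B^*$ is covered by those open arcs with rational endpoints that meet $B$ in a countable set. Hence $N$ is countable, and in particular $B^*\neq\varnothing$. By hypothesis,
\[
B+\theta\subseteq(B^*+\theta)\cup(N+\theta)\subseteq B\cup(N+\theta).
\]
Adding the countable set $N+\theta$ to $B$ creates no new condensation points, so
\[
B^*+\theta=(B+\theta)^*\subseteq B^*.
\]
Thus, for any $x\in B^*$, the closed set $B^*$ contains the dense set $\{x+n\theta:n\geq0\}$. Therefore $B^*=\T$, and $B\supseteq B^*+\theta=\T$.
\end{proof}

\section{The rotated auxiliary topology}

\begin{definition}
A set $K\subseteq\T$ is \emph{stable} if $K'+\theta\subseteq K$.
\end{definition}

Clearly $\T$ and all finite sets are stable. A stable set need not be closed in the usual topology.

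\begin{proposition}\label{prop:stable}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any intersection of stable sets is stable.
\item A filtered family of nonempty stable sets has nonempty intersection.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $K=\bigcap_iK_i$ with every $K_i$ stable, then $K'+\theta\subseteq K_i'+\theta\subseteq K_i$ for all $i$.

(ii) Let $\mathcal K$ be such a family. If it has a finite member, take a member with the fewest points. As $\mathcal K$ is filtered, this member is contained in all the others, and we are done. Otherwise $\{K':K\in\mathcal K\}$ is a filtered family of nonempty closed subsets of the compact space $\T$, so its members have a common point $x$. Then $x+\theta$ lies in every $K\in\mathcal K$.
\end{proof}

Since $(K\cup L)'=K'\cup L'$, the stable sets are in fact the closed sets of a compact $T_1$ topology on $\T$. Only Proposition~\ref{prop:stable} is needed below.

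\section{The labelled bounded complete dcpo}

Let $P$ consist of all pairs $(K,\Lambda)$ in which $K$ is a nonempty stable set and $\Lambda$ is an arbitrary family of countable subsets of $\T\setminus K$. Order $P$ by
\[
(K,\Lambda)\leq(L,\Gamma)\quad\Longleftrightarrow\quad K\supseteq L\ \text{ and }\ \Lambda\subseteq\Gamma.
\]
Its least element is $(\T,\varnothing)$.

\begin{theorem}\label{thm:bc}
If a nonempty set $\{(K_i,\Lambda_i):i\in I\}\subseteq P$ is directed or has an upper bound, then
\begin{equation}\label{eq:sup}
\bigvee_{i\in I}(K_i,\Lambda_i)=\Bigl(\bigcap_{i\in I}K_i,\ \bigcup_{i\in I}\Lambda_i\Bigr).
\end{equation}
In particular, $P$ is a bounded complete dcpo.
\end{theorem}

\begin{proof}
The set $K=\bigcap_iK_i$ is stable by Proposition~\ref{prop:stable}(i). It is nonempty: in the directed case by Proposition~\ref{prop:stable}(ii), and in the bounded case because it contains the first coordinate of an upper bound. Each member of $\Lambda_i$ is disjoint from $K_i$, hence from $K$. So the right side of \eqref{eq:sup} belongs to $P$, and by the definition of the order it is the least upper bound.
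\end{proof}

For $p\in\T$, let $E_p$ be the family of all countable subsets of $\T\setminus\{p\}$, and put $m_p=(\{p\},E_p)\in P$. For every $(K,\Lambda)\in P$ we have
\begin{equation}\label{eq:below}
(K,\Lambda)\leq m_p\quad\Longleftrightarrow\quad p\in K,
\end{equation}
because $p\in K$ already implies $\Lambda\subseteq E_p$.

\begin{proposition}\label{prop:max}
The map $p\mapsto m_p$ is a bijection from $\T$ onto $\Max(P)$.
\end{proposition}

\begin{proof}
By \eqref{eq:below}, every element of $P$ lies below some $m_p$, and $m_q\leq m_p$ holds only when $q=p$.
\end{proof}

\section{The maximal point space of $P$}

\begin{lemma}\label{lem:labels}
Let $A\subseteq\T$ be countable. Then $U_A=\{(K,\Lambda)\in P:A\in\Lambda\}$ is Scott open, and $m_p\in U_A$ if and only if $p\notin A$.
\end{lemma}

\begin{proof}
The complement of $U_A$ is a lower set, and by \eqref{eq:sup} it is closed under directed suprema. The last assertion is the definition of $E_p$.
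\end{proof}

\begin{theorem}\label{thm:topology}
The map $p\mapsto m_p$ is a homeomorphism from $\T_{\mathrm{cc}}$ onto $\Max(P)$ with the relative Scott topology.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:labels}, countable subsets of $\T$ correspond to closed subsets of $\Max(P)$. Conversely, let $F\subseteq P$ be Scott closed and put
\[
B=\{p\in\T:m_p\in F\}.
\]
We must show that $B$ is countable or equal to $\T$. By Lemma~\ref{lem:rotation}, it suffices to prove that $B^*+\theta\subseteq B$. So let $x\in B^*$ and $p=x+\theta$.

Fix a finite $\Lambda\subseteq E_p$. Since $\bigcup\Lambda$ is countable and $x\in B^*$, there are distinct points $b_0,b_1,\ldots$ in $B\setminus\bigcup\Lambda$ converging to $x$. Put
\[
K_n=\{p\}\cup\{b_k:k\geq n\}.
\]
Then $K_n'=\{x\}$ and $x+\theta\in K_n$, so $K_n$ is stable. It is disjoint from $\bigcup\Lambda$, so $(K_n,\Lambda)\in P$. By \eqref{eq:below} we have $(K_n,\Lambda)\leq m_{b_n}\in F$, whence $(K_n,\Lambda)\in F$. These elements increase with $n$, and $\bigcap_nK_n=\{p\}$ because the $b_k$ are distinct. Hence \eqref{eq:sup} gives
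\[
(\{p\},\Lambda)=\bigvee_n(K_n,\Lambda)\in F.
\]
As $\Lambda$ ranges over the finite subsets of $E_p$, the elements $(\{p\},\Lambda)$ form a directed subset of $F$ with supremum $m_p$. Therefore $m_p\in F$, that is, $x+\theta\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any bijection $\R\to\T$ is a homeomorphism $\R_{\mathrm{cc}}\to\T_{\mathrm{cc}}$. Now apply Theorems~\ref{thm:bc} and~\ref{thm:topology}.
\end{proof}

Zhao, Shen and Xi used their model to obtain a non-sober complete lattice \cite{ZSX}. Their deduction applies to $P$ as well. Recall that in a sober space every irreducible closed set is the closure of a point, and that point closures in a Scott space are the principal ideals.

\begin{corollary}\label{cor:nonsober}
Let $L$ be $P$ with a greatest element $\top$ adjoined. Then $L$ is a complete lattice, and neither $P$ nor $L$ is sober in its Scott topology.
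\end{corollary}

\begin{proof}
Subsets of $P$ that are bounded in $P$ keep their suprema in $L$, and all other subsets of $L$ have supremum $\top$. So $L$ is complete, $P$ is Scott closed in $L$, and Scott open subsets of $L$ meet $P$ in Scott open subsets of $P$. A nonempty Scott open subset of $P$ contains some $m_p$, and hence all but countably many of them by Theorem~\ref{thm:topology}. Any two such sets therefore intersect. Thus $P$ is an irreducible closed set in both Scott spaces. Having no greatest element, it is not a principal ideal.
\end{proof}

\begin{rem}
Earlier complete lattices with non-sober Scott spaces are due to Isbell \cite{Isbell} and to Miao, Xi, Li and Zhao \cite{Miao}. The lattice of \cite{ZSX} depends on the choice of an almost disjoint family, whereas $L$ is determined by the single angle $\theta$.
\end{rem}

\begin{thebibliography}{9}
\small

\bibitem{Gierz}
G.~Gierz, K.~H.~Hofmann, K.~Keimel, J.~D.~Lawson, M.~Mislove and D.~S.~Scott,
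\emph{Continuous Lattices and Domains},
Cambridge University Press, 2003.

\bibitem{Isbell}
J.~Isbell,
Completion of a construction of Johnstone,
\emph{Proc. Amer. Math. Soc.} \textbf{85} (1982), 333--334.

\bibitem{Komjath}
P.~Komj\'ath,
Dense systems of almost-disjoint sets,
in \emph{Finite and Infinite Sets}, Colloq. Math. Soc. J\'anos Bolyai, vol.~37,
North-Holland, 1984, pp.~527--536.

\bibitem{Miao}
H.~Miao, X.~Xi, Q.~Li and D.~Zhao,
Not every countable complete distributive lattice is sober,
\emph{Math. Structures Comput. Sci.} \textbf{33} (2023), 809--831.

\bibitem{SXZ}
C.~Shen, X.~Xi and D.~Zhao,
The answers to two problems on dcpo models,
arXiv:2607.25715 (2026).

\bibitem{ZSX}
D.~Zhao, C.~Shen and X.~Xi,
The set of real numbers with the cocountable topology has a bounded complete dcpo model,
arXiv:2608.03124 (2026).

\bibitem{ZX-T1}
D.~Zhao and X.~Xi,
Directed complete poset models of $T_1$ spaces,
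\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{164} (2018), 125--134.

\bibitem{ZX-bc}
D.~Zhao and X.~Xi,
On topological spaces that have a bounded complete dcpo model,
\emph{Rocky Mountain J. Math.} \textbf{48} (2018), 141--156.

\end{thebibliography}

\end{document}
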